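\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\Box$\bigskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}

\title{Rationally Connected Deformations of\\ Manifolds of Positive Kodaira Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact complex manifold of positive Kodaira dimension
can have arbitrarily small deformations in which two general points are
joined by a rational curve. Simply connected examples exist in each
dimension $n\geq 4$, and with each Kodaira dimension from $0$ to $n-2$.
\end{abstract}

\section{Introduction}

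Let $X$ be a compact connected complex manifold. Its \emph{plurigenera}
are the numbers $h^0(X,kK_X)$, $k\geq 1$, and its \emph{Kodaira dimension}
$\kappa(X)$ is their order of growth, with $\kappa(X)=-\infty$ when they
all vanish. We will call $X$ \emph{uniruled} if each point of some dense
Zariski-open subset lies on a rational curve, and \emph{rationally
connected} if each pair of points of such a subset does. The curves are not
required to move in a compact family; on a K\"ahler manifold this would
make no difference. A rational curve through a very general point has
negative canonical degree, so a uniruled manifold has $\kappa=-\infty$.

In algebraic and K\"ahler geometry, the two kinds of manifold stay apart
under deformation. By a \emph{family} we mean a proper holomorphic
submersion ${\mathcal X}\to\Delta$ onto a disc centered at $0$, with
connected fibers $X_t$. Fujiki \cite{fujiki} and Levine \cite{levine}
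proved that if one member of a projective or K\"ahler family is uniruled,
then all are; see \cite{hlr} for recent developments. Rational connectedness
is likewise constant in projective families \cite{kmm}. For arbitrary
families, one is led to the following question:

\begin{quote}
\emph{If $\kappa(X_0)\geq 0$, must the nearby $X_t$ be non-uniruled?}
\end{quote}

\noindent
The answer is yes for surfaces, whose plurigenera are deformation
invariants by Iitaka \cite{iitaka}. It is also yes if $X_0$ is projective
and of general type, by Koll\'ar \cite{kollar2}. Nakamura \cite{nakamura}
showed that $\kappa$ can drop from $0$ to $-\infty$ in a family of
non-K\"ahler $3$-folds. His manifolds have $c_1=0$, however, so that none
of them is uniruled.

We will show that the answer is no in every dimension $n\geq 4$, even if
$X_0$ is simply connected and has many pluricanonical forms.

\begin{main}\label{A}
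There is a family of simply connected compact complex $4$-folds such that
$\kappa(X_0)=2$, while $X_t$ is rationally connected for every $t\neq 0$.
\end{main}

\begin{main}\label{B}
More generally, let $n\geq 4$ and $0\leq k\leq n-2$. There is a family of
simply connected compact complex $n$-folds such that $\kappa(X_0)=k$, while
$X_t$ is rationally connected for every $t\neq 0$.
\end{main}

Tensor products of line bundles will be written additively.

\section{Twisted Families of Tori}

The twistor family of a flat $4$-torus, which goes back to Blanchard
\cite{blanchard} and Atiyah \cite{atiyah}, has negative relative canonical
bundle. Wilson \cite{wilson} used it to build a $4$-fold whose canonical
ring is not finitely generated; see also \cite[\S 6]{fujino}. LeBrun
\cite{lebrun} made the canonical class of the analogous family of $K3$
surfaces arbitrarily negative by pulling back along self-maps of $\PP^1$ of
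high degree. We use the same device to subtract a large multiple of a pencil
from the canonical class of a projective manifold. We then divide by a
finite group, which will create rational curves without lowering the
Kodaira dimension.

Regard the quaternions $\HH$ as the real span of $SU(2)$ among complex
$2\times 2$ matrices. Let $\Lambda\subset\HH$ be the ring of Hurwitz
integers. Its group of units $G\subset SU(2)$ is the binary tetrahedral
group, of order $24$. If $\zeta$ is the column of homogeneous coordinates
on $\PP^1$, each $a\in\HH$ defines a holomorphic section $a\zeta$ of
$\OO(1)\otimes\CC^2$. Non-zero quaternions are invertible, so these
sections identify every fiber with $\HH$. Hence
\[ Z=(\OO(1)\otimes\CC^2)/\Lambda\longrightarrow\PP^1 \]
is a holomorphic family of complex $2$-tori. The standard action of $G$ on
$\CC^2$ induces a fiberwise holomorphic action on $Z$, and $Z$ is
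equivariantly diffeomorphic to $\PP^1\times T$, where $T=\HH/\Lambda$.

We need a second action of $G$ on $\CC^2$. Let $\chi$ be a character of $G$
of order $3$; its kernel is the quaternion group of order $8$. Put
\[ \rho(g)=\chi(g)\,g . \]
The following facts belong to classical invariant theory.

\begin{lem}\label{invariants}
The ring of $\rho(G)$-invariant polynomials is freely generated by forms
$P$ and $Q$ of degrees $4$ and $6$. Moreover, there are a non-zero quartic
form $\Psi$ and homogeneous polynomial maps
$\phi_5,\phi_7:\CC^2\to\CC^2$, of degrees $5$ and $7$, such that
\begin{enumerate}
\item[(i)] $\phi_i(\rho(g)v)=g\,\phi_i(v)$ for all $g\in G$ and $i=5,7$;
\item[(ii)] $\det(\phi_5,\phi_7)=-4\Psi^3$, and this form is
$\rho(G)$-invariant;
\item[(iii)] each zero of $\Psi$ is fixed by $\rho(g)$ for some $g$ of
order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $\rho(g)$ has eigenvalue $1$ exactly when $g^3=1$. The eight
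elements of order $3$ act as reflections, and they generate $G$. By the
theorem of Shephard and Todd \cite{st}, the invariants form a polynomial
ring whose degrees satisfy $d_1d_2=24$ and $(d_1-1)+(d_2-1)=8$. So these
degrees are $4$ and $6$.

Let $\Psi$ be the Hessian determinant of $P$. If it vanished identically,
$P$ would be a power of a linear form, and $G$ would preserve a line, which
it does not. Since $\det\rho=\chi^2$, we have
\[ \Psi(\rho(g)v)=\chi(g)^{-1}\Psi(v). \]
In particular $\Psi$ vanishes on the fixed line of each reflection. In a
finite group, a reflection is determined by its fixed line and its
determinant, so there are four such lines. They account for all the zeros
of the quartic $\Psi$, which proves (iii).

Write $v=(x,y)$ and $\eta=(\partial_y\Psi,-\partial_x\Psi)$, both regarded
as columns. Differentiating the last displayed equation gives
\[ \eta(\rho(g)v)=\frac{\chi(g)^{-1}}{\det\rho(g)}\,\rho(g)\eta(v)
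=\chi(g)\,g\,\eta(v). \]
Thus $\phi_5=\Psi\, v$ and $\phi_7=\Psi\,\eta$ satisfy (i). Euler's identity
gives $\det(v,\eta)=-4\Psi$, and (ii) follows.
\end{proof}

Now suppose given a connected projective manifold $B$, a holomorphic map
$h:B\to\PP^1$, and globally generated line bundles $L$ and $A$ on $B$.
Set $M=h^*\OO(1)$. For sections $p,q,r$ of $4L$, $6L$, $2A$, let
\[ \tilde B=\{(v,w)\in (L\otimes\CC^2)\oplus A \;:\;
P(v)=p,\ \ Q(v)=q,\ \ w^2=r\}. \]
The group $\Gamma=G\times\{\pm1\}$ acts on $\tilde B$ by
\[ (g,\epsilon)\cdot(v,w)=(\rho(g)v,\epsilon w). \]
By Lemma \ref{invariants}, the projection $\pi:\tilde B\to B$ is finite and
identifies $B$ with $\tilde B/\Gamma$. The invariant $w^2\Psi(v)^3$
descends to a section of $12L+2A$, given by a non-zero polynomial in
$p,q,r$. Let $R\subset B$ be its zero set. By (i) and (ii), $\Gamma$ acts
freely over $B\setminus R$.

Call $(p,q,r)$ \emph{admissible} if $R\neq B$ and the three equations cut
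out $\tilde B$ transversely. If $p,q,r$ range over finite-dimensional spaces
of sections which generate the three bundles, then almost every triple is
admissible. For the first condition, it is enough to consider the values of
$p,q,r$ at one point. The second follows from Sard's theorem, as the
equations are submersive in $(p,q,r)$.

Fix an admissible triple. Let $(g,\epsilon)\in\Gamma$ act on $Z$ as
$\epsilon g\in G$, and define
\[ Y=\tilde B\times_{\PP^1}Z,\qquad W=Y/\Gamma , \]
where the fiber product is taken along $h\circ\pi$ and the action is
diagonal. Then $Y$ is a compact manifold of dimension $\dim B+2$. The space
$W$ is normal, and it is connected because $W\to B$ has connected fibers.
Finally, let
\[ X\longrightarrow W \]
be a resolution of singularities which is an isomorphism over the smooth
locus.

\begin{prop}\label{plurigenera}
Let $D=K_B+8L+A-2M$. Then
\[ H^0(X,6kK_X)\cong H^0(B,6kD) \]
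for every $k\geq 1$. In particular, $\kappa(X)$ is the Iitaka dimension
of $D$.
\end{prop}

\begin{proof}
By adjunction, $K_{\tilde B}$ is the pull-back of
\[ (K_B-2L-A)+(10L+2A)=K_B+8L+A. \]
This identification is $\Gamma$-equivariant up to the character
$\chi^2\epsilon$, which has order $6$. The vertical tangent bundle of
$Y\to\tilde B$ is the pull-back of $M\otimes\CC^2$, on which $\Gamma$ acts
with determinant $1$. So $6K_Y$ is equivariantly isomorphic to the
pull-back of $6D$. The fibers of $Y\to\tilde B$ are compact and connected,
and $\tilde B/\Gamma=B$. Therefore
\[ H^0(Y,6kK_Y)^\Gamma\cong H^0(B,6kD). \]

We now apply the Reid--Tai criterion \cite{reid,tai}. For $\gamma\neq1$
fixing a point $y\in Y$, write the eigenvalues of $\gamma$ on $T_yY$ as
$e^{2\pi i\theta_j}$, with $0\leq\theta_j<1$. The criterion says that $W$
has canonical singularities if $\sum\theta_j\geq1$ for all such $\gamma$
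and $y$.

Let $\gamma=(g,\epsilon)$. If $\epsilon g\neq 1$, the vertical tangent
space contributes two numbers $\theta$ and $1-\theta$, and the inequality
holds. Otherwise $\gamma=(-1,-1)$, which acts by $-1$ on $(v,w)$. In this
case $y$ lies over a point with $v=w=0$. The equations of $\tilde B$ have no
linear terms in $(v,w)$, so all three of these directions are tangent to
$\tilde B$ there. Hence $\sum\theta_j\geq 3/2$.

Thus $W$ has canonical singularities. The same inequality shows that
$\Gamma$ acts freely outside a set of codimension at least $2$.
Consequently the pluricanonical forms on $X$ are exactly the
$\Gamma$-invariant ones on $Y$.
\end{proof}

\section{Rational Curves}

The branched cover $\tilde B$ will typically be of general type, in which
case $Y$ is not uniruled. Nonetheless, rational curves in $B$ can be lifted
to the quotient $W$ with great freedom once $M$ is sufficiently positive on
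them. We keep the notation of the previous section.

\begin{prop}\label{curves}
Let $U\subset B$ be a dense Zariski-open set. Suppose that any two points of
$U$ are the values at $0$ and $\infty$ of a holomorphic map $u:\PP^1\to B$
with
\[ \deg u^*(M-A-7L)\geq 1. \]
Then $X$ is rationally connected.
\end{prop}

\begin{proof}
Consider the vector bundle
\[ V=(M-A-5L)\oplus(M-A-7L) \]
on $B$. For $(v,w)\in\tilde B$, the vector $\phi_i(v)$ lies in the fiber of
$(iL)\otimes\CC^2$. So the formula
\[ (v,w;\alpha,\beta)\longmapsto w\,\bigl(\alpha\,\phi_5(v)+\beta\,\phi_7(v)\bigr) \]
defines a map of vector bundles $\pi^*V\to\pi^*M\otimes\CC^2$ on
$\tilde B$. By Lemma \ref{invariants}, it is $\Gamma$-equivariant, and it
is an isomorphism over $B\setminus R$. Compose it with the projection onto
$(\pi^*M\otimes\CC^2)/\Lambda=Y$, and divide by $\Gamma$. Since
$(\pi^*V)/\Gamma=V$, the result is a holomorphic map
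\[ e:V\longrightarrow W \]
over $B$, whose image contains every point of $W$ lying over
$B\setminus R$.

Let $x_0\neq x_\infty$ be smooth points of $W$ lying over $U\setminus R$,
and choose preimages $\xi_0,\xi_\infty\in V$. Join their images in $B$ by a
map $u$ as in the statement. As $L$ is globally generated, both summands of
$u^*V$ have degree at least $1$. So $u^*V$ has a section $\sigma$ with
$\sigma(0)=\xi_0$ and $\sigma(\infty)=\xi_\infty$, and $e\circ\sigma$ is a
rational curve through $x_0$ and $x_\infty$. This curve meets the smooth
locus of $W$. It therefore lifts to a meromorphic, and hence holomorphic,
map $\PP^1\to X$. The points we have allowed form a dense Zariski-open
subset of $X$.
\end{proof}

Dividing by $\Gamma$ also kills the fundamental group of the tori.

\begin{prop}\label{pi1}
If $B$ is simply connected and $c_1(L)\neq0$ in $H^2(B,{\mathbb Q})$, then
$X$ is simply connected.
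\end{prop}

\begin{proof}
Resolving quotient singularities does not change the fundamental group of a
normal complex space \cite[Theorem 7.8]{kollar1}. So we may work with $W$,
which is homeomorphic to $(\tilde B\times T)/\Gamma$.

The part $W^\circ$ of $W$ over $B\setminus R$ is a $T$-bundle with a zero
section, so $\pi_1(W^\circ)$ is generated by loops in that section and loops
in one fiber. Since $W$ is normal, $\pi_1(W^\circ)\to\pi_1(W)$ is onto. The
zero section extends over the simply connected manifold $B$, so loops of
the first kind are trivial in $W$.

The section of $12L$ defined by $\Psi^3$ must vanish somewhere. By Lemma
\ref{invariants}(iii), some point $b_0\in\tilde B$ is therefore fixed by
$(g,1)$, with $g$ of order $3$. Join $b_0$ by a path in $\tilde B$ to a
point over $B\setminus R$. This path gives a homotopy from the inclusion of
a fiber $T\to W^\circ\subset W$ to a map which factors through
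\[ T/\langle g\rangle=\HH/(\Lambda\rtimes\langle g\rangle). \]
The group $\Lambda\rtimes\langle g\rangle$ is generated by the maps
$a\mapsto ga+\lambda$, $\lambda\in\Lambda$. Each of these has a fixed point,
because $g-1$ is invertible. By Armstrong's theorem \cite{armstrong}, the
quotient of Euclidean space by a discrete group of isometries generated by
elements with fixed points is simply connected. So loops in the fiber are
trivial in $W$ as well.
\end{proof}

\section{Jumping of the Kodaira Dimension}

On a single manifold $B$, the hypothesis of Proposition \ref{curves} forces
$D$ to have Iitaka dimension $-\infty$. But the cone of effective divisors
may grow when $B$ is specialized, and this is what we will exploit. We
first check that the construction can be carried out in families.

\begin{lem}\label{family}
Let ${\mathcal B}\to\Delta$ be a family of projective manifolds, let
$h:{\mathcal B}\to\PP^1$ be holomorphic, and let $L$ and $A$ be line
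bundles on $\mathcal B$, each generated by finitely many sections. After
shrinking $\Delta$, there is a family ${\mathcal X}\to\Delta$ in which each
$X_t$ arises from the restriction of $(h,L,A)$ to $B_t$ by the construction
of Section~2.
\end{lem}

\begin{proof}
Choose sections $p,q,r$ on $\mathcal B$ whose restrictions to $B_0$ are
admissible. The cover they define is proper over $\Delta$, so they are
admissible on $B_t$ for all small $t$. We obtain a proper submersion
${\mathcal Y}\to\Delta$ with a fiberwise action of $\Gamma$.

Let $y\in{\mathcal Y}$ have stabilizer $\Gamma_y$. As the function $t$ is
invariant, averaging gives local coordinates $(z,t)$ at $y$ in which
$\Gamma_y$ acts linearly on $z$. Thus ${\mathcal Y}/\Gamma$ is locally the
product of a quotient singularity and a disc, compatibly with the projection
to $\Delta$.

Reduced complex spaces admit a resolution which is an isomorphism over the
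smooth locus and is functorial for smooth morphisms; see \cite{temkin}. Let
${\mathcal X}\to{\mathcal Y}/\Gamma$ be this resolution. Over each of our
product charts, it is the product of the disc with the resolution of the
other factor. So ${\mathcal X}\to\Delta$ is a proper submersion, and $X_t$
is a resolution of $Y_t/\Gamma$ of the required kind.
\end{proof}

Our family $\mathcal B$ comes from the specialization of a smooth quadric
surface to a quadric cone. Let $\mathcal E$ be the vector bundle on
$\PP^1\times\Delta$ given by the extension
\[ 0\to\OO\to{\mathcal E}\to\OO(2)\to0 \]
with class $t\in H^1(\PP^1,\OO(-2))=\CC$. Then
${\mathcal E}_0=\OO\oplus\OO(2)$, while
${\mathcal E}_t=\OO(1)\oplus\OO(1)$ for $t\neq0$. On the ruled surface
$\PP({\mathcal E}_t)$, let $F$ be the class of a fiber, and let $H$ be the
tautological line bundle with direct image ${\mathcal E}_t$. The canonical
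class is $-2H$.

The bundle $H$ is generated by four sections, holomorphic in $t$, which map
$\PP({\mathcal E}_t)$ onto a quadric in $\PP^3$. For $t\neq0$ this map is
the Segre embedding of $\PP^1\times\PP^1$. For $t=0$ it contracts a curve
$s$ to the vertex of a cone, where
\[ s=H-2F,\qquad s^2=-2. \]

Choose a line in $\PP^3$ which meets the cone transversely at two smooth
points. For small $t$, it also meets the $t$-th quadric transversely at two
points. Let $S_t$ be the blow-up of $\PP({\mathcal E}_t)$ at these points,
with exceptional curves $E_1$ and $E_2$. The planes through the line cut
out a base-point-free pencil on $S_t$, of class $C=H-E_1-E_2$, and
\[ K_{S_t}=-H-C. \]
On $S_0$ the class $C-s$ is effective, since one of these planes contains
the vertex.

Theorems \ref{A} and \ref{B} are contained in the following result, because
every integer from $0$ to $n-2$ can be written as $i+j$ with
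$0\leq i\leq2$ and $0\leq j\leq n-4$.

\begin{thm}\label{precise}
Let $i\in\{0,1,2\}$, let $j,l\geq0$, and put $n=j+l+4$. There is a family of
simply connected compact complex $n$-folds $X_t$, fibered over
$S_t\times\PP^j\times\PP^l$, such that
\[ \kappa(X_0)=i+j, \]
while $X_t$ is rationally connected for every $t\neq0$.
\end{thm}

\begin{proof}
Let $B_t=S_t\times\PP^j\times\PP^l$. Denote by $H_1$ and $H_2$ the
hyperplane classes of the last two factors, taken to be zero if the factor
is a point. Choose
\[ (m,c)=(39,1),\quad(39,2),\quad(38,1)\qquad\mbox{for}\qquad i=0,\ 1,\ 2 \]
respectively. Let $h$ be the ruling of $S_t$ followed by a self-map of
$\PP^1$ of degree $m$, so that $M=mF$, and set
\[ L=5H,\qquad A=cC+(j+2)H_1+(l+1)H_2 . \]
These bundles are globally generated on the total space of the family. Lemma
\ref{family} gives a family of compact complex $n$-folds $X_t$, and they are
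simply connected by Proposition \ref{pi1}. The class of Proposition
\ref{plurigenera} is
\[ D=39H-2mF+(c-1)C+H_1 . \]

On $B_0$, substituting $2F=H-s$ gives $D=D_i+H_1$, where
\[ D_0=39s,\qquad D_1=39s+C,\qquad D_2=38s+H \]
are classes on $S_0$. The first has Iitaka dimension $0$, as $s$ is an
irreducible curve of negative square. The second has Iitaka dimension $1$,
as both $D_1-C$ and $40C-D_1$ are effective. The third has Iitaka dimension
$2$, as $H$ is big. By the K\"unneth formula and Proposition
\ref{plurigenera}, $\kappa(X_0)=i+j$.

Now let $t\neq0$. Then $S_t$ is a blow-up of $\PP^1\times\PP^1$, and $F$ and
$H$ are the pull-backs of $\OO(1,0)$ and $\OO(1,1)$. Take two points of
$B_t$ which do not lie over $E_1\cup E_2$, and let $N\geq2$. Their images in
$\PP^1\times\PP^1\times\PP^j\times\PP^l$ are the values at $0$ and $\infty$
of a map from $\PP^1$ whose first component has degree $N$, and whose other
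components have degree at most $1$. Let $u:\PP^1\to B_t$ be the lift of this
map. Since $E_1$ and $E_2$ have non-negative degree on $u$, we have
\[ \deg u^*F=N,\qquad \deg u^*C\leq\deg u^*H\leq N+1 . \]
In each of the three cases, $m-35-c\geq2$ and $c\leq 2$. Hence
\begin{eqnarray*}
\deg u^*(M-A-7L)&\geq& mN-(35+c)(N+1)-(j+l+3)\\
&\geq& 2N-n-36,
\end{eqnarray*}
which is positive for $N=n+36$. By Proposition \ref{curves}, $X_t$ is
rationally connected.
\end{proof}

The binary tetrahedral group was chosen for a numerical reason. It adds $8L$
to the canonical class, but subtracts only $7L$ in Proposition \ref{curves}.
For $L=aH$, this leaves room for a degree $m$ between roughly $7a$ and $8a$.
The double cover, for which the two coefficients are equal, serves only to
adjust the Kodaira dimension.

Three questions are left open by these examples. The base $B$ must have
dimension at least $2$, so we do not know whether a $3$-fold with
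$\kappa\geq0$ can have uniruled small deformations. Our pluricanonical forms
all come from $B$, so the method does not reach $\kappa(X_0)\geq n-1$.
Lastly, our rational curves are parametrized by sections of vector bundles,
and do not come in compact covering families. We do not know whether a limit
of manifolds covered by \emph{compact} families of rational curves must have
$\kappa=-\infty$.

\end{document}
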